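\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Irregular fibers and acyclic surfaces]{Irregular fibers and
  acyclic surfaces in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A polynomial $f\colon\C^n\to\C$ is a fiber bundle over the complement
of a finite set. As in Neumann and Norbury \cite{NN}, we call a fiber
$F_c=f^{-1}(c)$ \emph{regular} if it is non-singular and $f$ is trivial
near it at infinity, and we write $F$ for a regular fiber. For $n=2$
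two classical theorems show how much a little topological information
determines.
\begin{itemize}
\item A reduced fiber satisfies $\chi(F_c)\ge\chi(F)$, with equality
  only if it is regular (Suzuki \cite{Su}, H\`a and L\^e \cite{HL}).
\item A curve homeomorphic to $\R^2$ has a weighted homogeneous
  equation in suitable coordinates (Abhyankar and Moh \cite{AM}, Suzuki
  \cite{Su}, Lin and Zaidenberg \cite{LZ}).
\end{itemize}
The obvious analogues for $n=3$ are both false. The purpose of this
paper is to show that they fail for a common reason: the presence in
the fibers of \emph{polynomial curves}, that is, images of non-constant
morphisms from $\C$. We prove:
\begin{itemize}
\item A fiber containing no polynomial curve satisfies
  $\chi(F_c)\le\chi(F)$. If $\chi(F_c)=\chi(F)\ne0$ it is regular
  (Theorem \ref{th:euler}).
\item A surface in $\C^3$ homeomorphic to $\R^4$ either is disjoint
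  from some polynomial curve or has a weighted homogeneous equation in
  suitable coordinates (Theorem \ref{th:acyclic}).
\end{itemize}
No assumption is made on the singularities, whether finite or at
infinity. One consequence is that the complement of every embedded
plane in $\C^3$ contains a polynomial curve.

We say a little about earlier work. Parusi\'nski \cite{Pa} and Siersma
and Tib\u ar \cite{ST} gave numerical criteria for regularity in all
dimensions when the singularities, including those at infinity, are
isolated. The vanishing cycles then lie in one degree and cannot
cancel. Without that hypothesis they can, and even a singular fiber of
a projective morphism may be invisible to homology \cite{CKSW}.
Higher-dimensional forms of the second theorem were asked for by
Zaidenberg \cite{Za}. The best known case is the Abhyankar--Sathaye
conjecture, that $f$ is a coordinate if $f^{-1}(0)\cong\C^{n-1}$. A
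counterexample for $n\ge4$ has been announced \cite{OA2}. For $n=3$
Kaliman \cite{Ka} proved it when the regular fiber is also a plane. We
do not settle the case $n=3$; our result on planes is a weak form of it.

The proofs use log minimal models. We count Euler characteristics on
their special fibers with the Bogomolov--Miyaoka--Yau inequality and a
theorem of Greuel and Steenbrink. This way of counting is taken from
the recent preprint \cite{OA1} on the $\mu$-constant problem, where the
singularity is isolated and the minimal model is taken over the given
family. Here it must be taken over the base curve, so the minimal model
program might destroy part of $\C^3$. We show that it does so only
along polynomial curves. The relation between such curves and negative
extremal rays goes back to Keel and McKernan \cite{KMc}; see also
\cite{LuZ}, \cite{Sv}. The remaining work is to treat non-isolated
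singularities, to analyze the case of equality, and to turn an
isotriviality theorem of Wei and Wu \cite{WW} into a $\C^*$-action on
all of $\C^3$.

\section{Numerical results}\label{sec:numerical}

The first result does not depend on the source being $\C^3$. Let
$f\colon X\to T$ be a non-constant morphism from a smooth irreducible
affine threefold to a smooth curve, with general fiber $F$.

\begin{definition}
  A \emph{log smooth compactification} of $f$ is a smooth projective
  morphism $\overline X\to T$ extending $f$, such that $\overline X-X$
  is a simple normal crossing divisor all of whose strata are smooth
  over $T$.
\end{definition}

If one exists over a neighborhood of $c$, then $F_c$ is regular, by
Ehresmann's theorem.

\begin{theorem}\label{th:euler}
  Suppose $F_c$ is non-empty and contains no polynomial curve. Then
  $\chi(F)\ge0$ and
  $$\chi(F_c)\le\chi(F).$$
  If $\chi(F_c)=\chi(F)\ne0$, then $F$ is of log general type and $f$
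  has a log smooth compactification over a neighborhood of $c$. In
  particular, $F_c$ is reduced, non-singular, and regular at infinity.
\end{theorem}

Both hypotheses are needed. For Broughton's polynomial $x+x^2y$,
considered on $\C^3$, we have $\chi(F)=0$ and $\chi(F_0)=1$. For
$x+x^2yz$ (an example from \cite{Ti}) we have $\chi(F)=\chi(F_0)=1$,
although $F_0$ is disconnected. In both cases $F_0$ contains the plane
$x=0$. On the other hand, each non-zero fiber of $xy(1+z^2-xy)$ is a
product of $\C^*$ with a curve, so has $\chi=0$, and contains no
polynomial curve. Yet the fiber over $1/4$ is singular.

\begin{corollary}\label{cor:sign}
  Let $U$ be a smooth affine threefold with a non-constant invertible
  function. If $U$ contains no polynomial curve then $\chi(U)\le0$.
\end{corollary}
\begin{proof}
  Since $\chi(\C^*)=0$, the function $U\to\C^*$ gives
  \begin{equation}\label{eq:sum}
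    \chi(U)=\sum_{c\in\C^*}\bigl(\chi(F_c)-\chi(F)\bigr).
  \end{equation}
  By Theorem \ref{th:euler} no term is positive, even if some $F_c$ is
  empty.
\end{proof}
For closed subvarieties of $(\C^*)^N$ this sign is known in every
dimension \cite{FK}. In dimension three one invertible function thus
suffices, in the absence of polynomial curves.

\section{Acyclic surfaces and weighted homogeneity}\label{sec:acyclic}

Let $S\subset\C^3$ be a surface with reduced equation $f=0$. We say $S$
is a \emph{cone} if, after a polynomial automorphism of $\C^3$, there
are integers $w_1,w_2,w_3$ and $k>0$ with
$$f(\lambda^{w_1}x,\lambda^{w_2}y,\lambda^{w_3}z)=\lambda^kf(x,y,z).$$
The weights $w_i$ need not be positive.

A polynomial curve which misses $S$ lies in a fiber of $f$, since a
polynomial without zeros is constant. So $S$ meets every polynomial
curve exactly when no $F_c$ with $c\ne0$ contains one. For example, the
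cone over a very general projective plane curve of degree at least $4$
has this property, by \cite{Xu}.

\begin{theorem}\label{th:cone}
  If $S$ meets every polynomial curve in $\C^3$ then $\chi(S)\ge1$. If,
  moreover, $S$ is irreducible, $\chi(S)=1$, and $\chi(F)\ne0$, then
  $S$ is a cone.
\end{theorem}

The condition on $F$ can be deduced from the homology of $S$ by means
of the monodromy. This gives a statement involving $S$ alone.

\begin{theorem}\label{th:acyclic}
  Suppose $H^*_c(S;\Z)\cong H^*_c(\R^4;\Z)$; for instance, suppose $S$
  is homeomorphic to $\R^4$. Then $S$ is a cone or is disjoint from
  some polynomial curve.
\end{theorem}

Recall that a \emph{homology plane} is a smooth surface with the
integral homology of a point.

\begin{corollary}\label{cor:plane}
  Every closed embedded homology plane in $\C^3$, and in particular
  every closed embedded $\C^2$, is disjoint from some polynomial curve.
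\end{corollary}

The second alternative in Theorem \ref{th:acyclic} cannot be omitted.
The surface
$$\bigl((1+xz)^3-(1+yz)^2\bigr)/z=1$$
of tom Dieck and Petrie \cite{tDP} is smooth and contractible but has
no non-trivial $\C^*$-action. It misses the line $z=3x-2y=0$.

We prove Theorem \ref{th:euler} in sections
\ref{sec:models}--\ref{sec:equality}, and the results of this section
in section \ref{sec:last}.

\section{The minimal models}\label{sec:models}

In this and the next two sections we are in the situation of Theorem
\ref{th:euler}. We shrink $T$ around $c$ when convenient, and write $s$
for a local coordinate at $c$ and for its pull-backs. We use the
terminology of \cite{KM} and \cite{Ko}, and the log minimal model
program for threefolds \cite{FA}. We also use:
\begin{itemize}
\item[$(*)$] A smooth quasi-projective surface of logarithmic Kodaira
  dimension $-\infty$ has a polynomial curve through its general point
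  \cite[Theorem 1.1]{KMc}.
\end{itemize}

\begin{definition}
  A \emph{model} of $X$ consists of:
  \begin{itemize}
  \item a $\Q$-factorial klt threefold $Y$, projective over $T$;
  \item a reduced divisor $\Delta=B+I$, with $I$ contained in the fiber
    $Y_c$, such that $(Y,\Delta)$ is log canonical;
  \item a proper birational morphism $\rho\colon Y-B\to X$ over $T$
    which is an isomorphism over $T-\{c\}$.
  \end{itemize}
\end{definition}

Thus $B$ is the part of $Y$ at infinity.

\begin{lemma}\label{le:step}
  Let $\pi\colon Y\to W$ be the birational contraction of an extremal
  ray $R$ in a minimal model program for some klt pair on a model $Y$,
  over $T$ or over a variety projective over $T$. Suppose that either
  $(K_Y+\Delta)\cdot R<0$, or $I=0$ and $(K_Y+\Delta)\cdot R=0$. Let
  $Y^+$ be $W$ if $\pi$ is divisorial, and the flip otherwise.

  Then $Y^+$, with the transforms of $B$ and $I$, is a model either of
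  $X$ or of $X-G$. Here $G$ is a divisor which misses $F_c$ and meets
  $F$ in a non-empty disjoint union of copies of $\C$. The new morphism
  $\rho^+$ is an isomorphism over every open set where $\rho$ was.

  If no fiber of $f$ contains a polynomial curve, then $G$ does not
  occur and $T$ need not be shrunk.
\end{lemma}

\begin{proof}
  The conditions on singularities are preserved by such steps, so only
  $\rho^+$ is in question. We claim that a fiber $\Phi$ of $\pi$ lying
  over $c$ is either contained in $B$ or disjoint from $B$.

  Suppose $\dim\Phi=1$. Since $R^1\pi_*\mathcal O_Y=0$, it is a tree of
  smooth rational curves. For small $\epsilon>0$ the divisor
  $-(K_Y+B+(1-\epsilon)I)$ is $\pi$-nef, and the non-klt locus of this
  pair is $B$. By the connectedness theorem \cite[5.48]{KM},
  $\Phi\cap B$ is connected. So a component $C\not\subset B$ of $\Phi$
  meets $B$ in at most one point. As $F_c$ contains no polynomial
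  curve, $\rho$ is constant on $C-B$. As $\rho$ is proper, $C-B$ is
  then complete, so $C$ misses $B$. The claim follows since $\Phi$ is
  connected.

  Suppose $\dim\Phi=2$. Then $\Phi$ is the exceptional prime divisor,
  $\Phi\cdot R<0$, and every other prime divisor is non-negative on
  $R$. Under either hypothesis it follows, if $\Phi\not\subset B$, that
  $(K_Y+B+\Phi)\cdot R<0$. Assume that $\Phi$ meets $B$ but is not
  contained in it. Then $B\cdot R>0$, so every complete curve in $\Phi$
  meets $B$. Hence $\rho$ is finite on $\Phi-B$. On the normalization
  $\Phi^\nu$, the restriction of $K_Y+B+\Phi$ is $K_{\Phi^\nu}$ plus an
  effective different, in which each curve over $B$ has coefficient at
  least $1$. This restriction is anti-ample, so a resolution of
  $\Phi-B$ has logarithmic Kodaira dimension $-\infty$. Now $(*)$ gives
  a polynomial curve in $F_c$. This proves the claim.

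  After shrinking $T$, the exceptional locus lies over $c$, or lies in
  $B$, or is a prime divisor $G\not\subset B$ dominating $T$. In the
  first two cases put $G=\emptyset$. In the third, the contracted
  curves in a general fiber meet $B$, because $F$ is affine. So
  $B\cdot R>0$, and the claim shows $G\cap Y_c\subset B$. We may thus
  regard $G-B$ as a divisor in $X$ missing $F_c$, and its complement is
  again affine. A general fiber of $G\to\pi(G)$ is a tree meeting $B$
  in a connected set, and each of its components meets $B$. So its part
  outside $B$ is a disjoint union of copies of $\C$.

  In every case $\pi^{-1}(\pi(B))=B\cup G$. Since $X$ is affine, $\rho$
  is constant on the remaining fibers of $\pi$, and descends to a
  proper birational morphism $W-\pi(B)\to X-G$. Let $N$ be the inverse
  image of $W-\pi(B)$ in $Y^+$. It is open in $Y^+-B^+$, with
  complement of codimension at least $2$. The morphism $N\to X-G$ has
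  affine target, so it extends to $Y^+-B^+$. It is proper on $N$, so
  $N$ is also closed in $Y^+-B^+$, and the two are equal. This gives
  $\rho^+$, and it differs from $\rho$ only along positive-dimensional
  fibers of $\rho$.

  Finally, if no fiber of $f$ contains a polynomial curve, the claim
  holds over every point of $T$.
\end{proof}

We apply this to two log resolutions.
\begin{itemize}
\item A model of the \emph{first kind} starts from a smooth
  compactification of $X$ over $T$ with simple normal crossing boundary
  $B$. Here $I=0$ and $\rho$ is the identity.
\item For the \emph{second kind} we blow up further, at infinity and
  over the singular locus of the reduced fiber $(F_c)_{red}$, until
  $B\cup Y_c$ has simple normal crossings. Then $I$ is the sum of the
  components of $Y_c$ not in $B$.
\end{itemize}
In each case we run the $(K_Y+\Delta)$-minimal model program over $T$.

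\begin{proposition}\label{prop:models}
  Both programs end with dlt models on which $K_Y+\Delta$ is semi-ample
  over $T$. They are models of $X$ with finitely many divisors $G$, as
  in Lemma \ref{le:step}, removed.
\end{proposition}
\begin{proof}
  Suppose the second program ends with a Mori fiber space. By Lemma
  \ref{le:step} a component of $F_c$ has a strict transform $E$ on it,
  and $E$ is covered by curves on which $K_Y+\Delta$ is negative. By
  adjunction a resolution of $E-B$ has logarithmic Kodaira dimension
  $-\infty$, and $(*)$ gives a polynomial curve in $F_c$. So the log
  canonical divisor of $F$ is pseudo-effective, and both programs end
  with $K_Y+\Delta$ nef over $T$. It is semi-ample by log abundance for
  threefolds \cite{KMM}. (To apply the absolute form of that theorem,
  run the programs over the completion of $T$ and add a sufficiently
  ample divisor from the base.)
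\end{proof}

We call the results \emph{minimal models} of the first and second kind.
We need one standard local fact about them.

\begin{lemma}\label{le:cover}
  Let $(Y,\Delta)$ be a $\Q$-factorial dlt threefold with $\Delta$
  reduced, and let $y$ lie on exactly $r\ge1$ components of $\Delta$.
  The germ $(Y,y)$ has a finite abelian cover $\widetilde Y$,
  unramified over the smooth locus, on which each of these components
  pulls back to a normal Cartier divisor. The cover is Cohen--Macaulay.
  If $r\ge2$ it is smooth and the $r$ divisors cross normally.
\end{lemma}
\begin{proof}
  Take the composite of the cyclic covers which make the components
  Cartier. By \cite[5.20]{KM} the pair upstairs is dlt, so
  $\widetilde Y$ is Cohen--Macaulay. In a dlt pair, intersections of
  boundary components are normal, and their generic points lie in the
  simple normal crossing locus \cite[4.16]{Ko}. The cover is unramified
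  at these generic points. So the inverse image of a component cannot
  have two branches, and is normal. If $r=3$ then $y$ is itself a
  normal crossing point. If $r=2$, the two Cartier divisors meet in a
  generically reduced Cohen--Macaulay curve, which is therefore reduced
  and smooth. Hence $\widetilde Y$ and both divisors are smooth.
\end{proof}

\section{Counting Euler characteristics}\label{sec:count}

We use the following two theorems.
\begin{itemize}
\item (Bogomolov--Miyaoka--Yau inequality; \cite[Chapter 10]{FA},
  \cite{La}.) Let $(V,\Gamma)$ be a projective log canonical surface
  pair with $\Gamma$ reduced and $K_V+\Gamma$ nef, such that $V-\Gamma$
  has only quotient singularities. Then
  $$0\le(K_V+\Gamma)^2\le3\chi_{orb}(V-\Gamma)\le3\chi(V-\Gamma).$$
\item (Greuel and Steenbrink \cite{GS}.) The Milnor fiber of a
  smoothing of a normal surface singularity is connected and has
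  $b_1=0$. Its Euler characteristic is therefore $1+b_2\ge1$.
\end{itemize}

Removing a divisor $G$ as in Lemma \ref{le:step} leaves $F_c$ unchanged
and strictly lowers $\chi(F)$. To prove the inequalities of Theorem
\ref{th:euler} we may therefore assume that the minimal model
$(Y,\Delta)$ of the second kind is a model of $X$ itself. Put
$L=K_Y+\Delta$.

For $y\in Y_c$ let $M_y$ be the Milnor fiber of $s$ at $y$, and put
$e(y)=\chi(M_y-B)$. This is a constructible function. For $x\in F_c$
let $M_x$ be the Milnor fiber of $s$ on $X$ at $x$. Nearby cycles
commute with proper direct image, so
\begin{equation}\label{eq:integrals}
  \chi(F)=\int_{Y_c}e\,d\chi,\qquad
  \chi(M_x)=\int_{\rho^{-1}(x)}e\,d\chi .
\end{equation}
For a component $E$ of $Y_c$, let $m_E$ be its multiplicity and
$E^\circ$ the set of its points lying on no other component of
$\Delta$. Put
$$\gamma(E)=\int_{E^\circ}e\,d\chi.$$

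\begin{lemma}\label{le:local}
  The function $e$ vanishes outside the sets $E^\circ$, and
  $$\gamma(E)\ge\tfrac13\,m_E\,(L|_E)^2\ge0.$$
\end{lemma}
\begin{proof}
  Let $y$ lie on $r\ge2$ components of $\Delta$. On the cover of Lemma
  \ref{le:cover} we can write $s$ as a monomial in the $r$ boundary
  coordinates. So $M_y-B$ has a finite unramified cover which is a
  fiber of a monomial on a product of $r$ punctured disks and $3-r$
  disks. This has a free circle action, so $e(y)=0$.

  For the second statement, make a base change $s=u^k$ with $k$
  divisible by every multiplicity, and normalize. We obtain
  $\nu\colon Y'\to Y$ with reduced special fiber. The reduced inverse
  image $\Delta'$ of $\Delta$ satisfies $K_{Y'}+\Delta'=\nu^*L$. By
  \cite[5.20]{KM} the pair $(Y',\Delta')$ is log canonical, and it is
  plt over $E^\circ$. So $\nu^{-1}(E^\circ)$ is a normal Cartier
  divisor with quotient singularities, smoothed by $u$. For
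  $y\in E^\circ$, $M_y$ is the disjoint union of the Milnor fibers of
  these smoothings at the points of $\nu^{-1}(y)$. The theorem of
  Greuel and Steenbrink gives $\gamma(E)\ge\chi(\nu^{-1}(E^\circ))$.

  Let $V$ be the normalization of $\nu^{-1}(E)$. Adjunction gives
  $\nu^*L|_V=K_V+\Gamma$, with $(V,\Gamma)$ log canonical, $\Gamma$
  reduced, and $V-\Gamma=\nu^{-1}(E^\circ)$. The degree of $V\to E$ is
  $m_E$. Now apply the Bogomolov--Miyaoka--Yau inequality to each
  component of $V$.
\end{proof}

In particular, $\chi(F)=\sum_E\gamma(E)\ge0$.

Let $\Sigma$ be the union of the curves in the singular locus of
$(F_c)_{red}$. For a component $A$ of $F_c$, let $m_A$ be its
multiplicity and $E_A$ its strict transform in $Y$. Let $\mu_A$ be the
sum of the Milnor numbers of the isolated singularities of $A-\Sigma$.
Since $X$ is smooth, the exceptional locus of $\rho$ is a divisor. So
$\rho$ embeds $E_A^\circ$ in $A-\Sigma$, and the image omits only
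isolated singular points. At $x\in A-\Sigma$ we have
$\chi(M_x)=m_A(1+\mu_x)$, where $\mu_x$ is the Milnor number of $A$ at
$x$. Hence
\begin{equation}\label{eq:A}
  \int_{A-\Sigma}\chi(M_x)\,d\chi
  =m_A\bigl(\chi(A-\Sigma)+\mu_A\bigr)\ge\gamma(E_A)\ge0 .
\end{equation}
Write $E\to\Sigma$ if $E\subset I$ and $\rho(E-B)\subset\Sigma$. By
(\ref{eq:integrals}) and Lemma \ref{le:local},
\begin{equation}\label{eq:Sigma}
  \int_\Sigma\chi(M_x)\,d\chi=\sum_{E\to\Sigma}\gamma(E).
\end{equation}
We add the contribution of $B$ and subtract
$\chi(F_c)=\chi(\Sigma)+\sum_A\chi(A-\Sigma)$, to get
\begin{equation}\label{eq:main}
\begin{split}
  \chi(F)-\chi(F_c)={}&\sum_{E\subset B}\gamma(E)
  +\sum_{E\to\Sigma}\gamma(E)-\chi(\Sigma)+\sum_A\mu_A\\
  &+\sum_A(m_A-1)\bigl(\chi(A-\Sigma)+\mu_A\bigr).
\end{split}
\end{equation}
The Euler characteristic of $\Sigma$ is at most that of its
normalization. This is a smooth affine curve with no component
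isomorphic to $\C$, so $\chi(\Sigma)\le0$. Every term on the right of
(\ref{eq:main}) is thus non-negative, and the inequalities of Theorem
\ref{th:euler} are proved.

The next lemma explains the hypothesis $\chi(F)\ne0$.

\begin{lemma}\label{le:surface}
  Let $(V,\Gamma)$ be a projective dlt surface pair with $\Gamma$
  reduced, $K_V+\Gamma$ nef, and $(K_V+\Gamma)^2=0$. If $V-\Gamma$ is
  smooth and contains no complete curve and no polynomial curve, then
  $\chi(V-\Gamma)=0$.
\end{lemma}
\begin{proof}
  We know $\chi(V-\Gamma)\ge0$, and every curve in $V-\Gamma$ has
  $\chi\le0$. So it suffices to map $V-\Gamma$, or a finite unramified
  cover of it, to a curve with general fiber $\C^*$.

  The divisor $K_V+\Gamma$ is semi-ample. If it is not torsion, it
  defines a fibration. The general fiber meets $\Gamma$ and has log
  canonical degree $0$, so its part outside $\Gamma$ is $\C^*$.

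  If it is torsion, pass to the cyclic cover which trivializes it. This
  cover is unramified over $V-\Gamma$, so we may assume
  $K_V+\Gamma\sim0$. A dlt surface pair with $K_V+\Gamma$ Cartier is
  smooth along $\Gamma$. So $V$ is smooth and $\Gamma$ is a non-zero
  nodal anticanonical curve. A $(-1)$-curve not in $\Gamma$ would meet
  $\Gamma$ once, which is excluded. Contracting $(-1)$-curves in
  $\Gamma$ preserves $V-\Gamma$, and leads to a $\PP^1$-bundle or to
  $\PP^2$. In the first case $\Gamma$ meets a general fiber twice. In
  the second it is a cubic. The cubic is singular, since a flex tangent
  to a smooth one gives a polynomial curve. Projection from a node is
  then the required map.
\end{proof}

\section{Proof of Theorem \ref{th:euler}: the case of equality}
\label{sec:equality}

Assume $\chi(F_c)=\chi(F)\ne0$. No divisor $G$ can now occur in Lemma
\ref{le:step}, since $X-G$ would violate the inequality just proved.
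Every term on the right of (\ref{eq:main}) vanishes. Thus:
\begin{itemize}
\item[(a)] $(F_c)_{red}$ has no isolated singular points, and
  $E_A^\circ=A-\Sigma$;
\item[(b)] the normalization of $\Sigma$ is a disjoint union of copies
  of $\C^*$ and maps bijectively to $\Sigma$;
\item[(c)] $\int_\Sigma\chi(M_x)\,d\chi=0$;
\item[(d)] $(L|_E)^2=0$ unless $E=E_A$ with $m_A=1$.
\end{itemize}
Since $\chi(F_c)\ne0$, some $\chi(A-\Sigma)$ is non-zero. Lemma
\ref{le:surface} gives $(L|_{E_A})^2>0$. The square of $L$ on a general
fiber is $\sum m_E(L|_E)^2>0$, so $F$ is of log general type.

Let $Y\to P$ be the birational morphism over $T$ defined by $L$. It
contracts the components $E$ with $(L|_E)^2=0$. By (d), the fiber $P_c$
is reduced and each of its components is the transform of a component
of $F_c$. The image of $\Delta$ is $D_P+P_c$, with $D_P$ horizontal.
The pair $(P,D_P+P_c)$ is log canonical, and $K_P+D_P$ is ample over
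$T$.

Let $(Z,D)$ be any minimal model of the first kind, so $Z-D=X$.

\begin{lemma}\label{le:P}
  The birational map $Z\dashrightarrow P$ is a morphism, and $K_Z+D$ is
  the pull-back of $K_P+D_P$. The pair $(Z,D+Z_c)$ is log canonical,
  and $X$ maps isomorphically onto $P-D_P$.
\end{lemma}
\begin{proof}
  We compare the sections of $m(K_Z+D)$ and $m(K_P+D_P)$, for divisible
  $m$, as rational pluricanonical forms. Over $T-\{c\}$ both are the
  forms on $X$ with logarithmic poles at infinity. A section on $Z$ is
  regular along $F_c$, hence at the generic points of $P_c$, so it is a
  section on $P$. Conversely, $P_c$ is Cartier and $(P,D_P+P_c)$ is log
  canonical. So every divisor with center in $P_c$ has log discrepancy
  at least $1$ for $(P,D_P)$. A section on $P$ is therefore regular
  along every component of $Z_c$, and is a section on $Z$.

  Thus $Z\to P$ is the morphism defined by the semi-ample divisor
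  $K_Z+D$, and is crepant. Adding the fiber over $c$ to both sides
  shows that $(Z,D+Z_c)$ is log canonical.

  Now run the $(K_Z+(1-\epsilon)D)$-minimal model program over $P$. Its
  steps are $(K_Z+D)$-trivial, so Lemma \ref{le:step} applies. We reach
  $(Z',D')$ with $Z'-D'=X$ and $-D'$ nef over $P$. By the negativity
  lemma \cite[3.39]{KM}, each fiber of $Z'\to P$ lies in $D'$ or in
  $X$. Those in $X$ are points. So $X$ is an open subset of $P$, namely
  the complement of the image of $D'$. Since $X$ is affine this image
  has pure codimension one, so it is $D_P$.
\end{proof}

\begin{lemma}
  The fiber $F_c$ is reduced and non-singular.
\end{lemma}
\begin{proof}
  By Lemma \ref{le:P} the pair $(X,F_c)$ is log canonical, so $F_c$ is
  reduced. By (a) its singular locus is $\Sigma$. A log canonical plane
  curve singularity is a node, so $F_c$ has normal crossings at general
  points of $\Sigma$, and $\Sigma$ is a union of log canonical centers.
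  Such a union is seminormal \cite[Chapter 7]{Ko}. By (b) it is
  unibranch, so it is smooth.

  At each $x\in\Sigma$ the function $s$ therefore has an isolated line
  singularity in the sense of Siersma \cite{Si}. He shows that $M_x$ is
  homotopy equivalent to a circle if $x$ is a normal crossing point,
  and to a bouquet of $2$-spheres otherwise. So $\chi(M_x)$ vanishes at
  normal crossing points and is positive at the finitely many others.
  By (c) there are no others.

  Suppose $\Sigma\ne\emptyset$. On the normalization $V$ of $P_c$, the
  ample divisor $K_P+D_P+P_c$ pulls back to $K_V+\Gamma$, with
  $(V,\Gamma)$ log canonical. Take a component $C$ of $\Gamma$ over
  $\Sigma$; its coefficient is $1$. The part of $C$ over $X$ is an
  unramified cover of $\C^*$, so it is a copy of $\C^*$. Along that
  part $V$ is smooth and $\Gamma=C$. The different on the normalization
  $\PP^1$ of $C$ is thus supported at two points, with coefficients at
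  most $1$. Hence $(K_V+\Gamma)\cdot C\le-2+1+1=0$, contradicting
  ampleness.
\end{proof}

It remains to examine the points at infinity. We work on $Z$. Since
$(Z,D+Z_c)$ is log canonical, $D$ contains no component of $Z_c$. For
$z\in D\cap Z_c$ put $e(z)=\chi(M_z-D)$, as before. Since $F_c$ is
non-singular,
\begin{equation}\label{eq:boundary}
  \int_{D\cap Z_c}e\,d\chi=\chi(F)-\chi(F_c)=0.
\end{equation}
Let $\widetilde Z\to(Z,z)$ be the cover of Lemma \ref{le:cover}, of
degree $n$, and let $\widetilde D$ be the inverse image of $D$. The
pair $(\widetilde Z,\widetilde D+\widetilde Z_c)$ is log canonical. So
$z$ cannot lie on three components of $D$.

If $z$ lies on two components, adjunction shows that $s$ has a simple
zero on the double curve of $\widetilde D$. Then $s$ and the equations
of the two branches are coordinates on $\widetilde Z$, and $e(z)=0$.

Suppose $z$ lies on one component. Then $\widetilde D$ is a normal
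Cartier divisor. By adjunction the curve
$C=\widetilde D\cap\widetilde Z_c$ is reduced. So $\widetilde Z_c$ is
smooth along $C$ except perhaps at the base point. It is also smooth
off $C$, where it is unramified over $F_c$. Being Cohen--Macaulay, it
is normal. The function $s$ smooths both $\widetilde Z_c$ and $C$; let
$\widetilde M$ be the Milnor fiber of the first smoothing. By Buchweitz
and Greuel \cite{BG}, the second has Euler characteristic $1-\mu(C)$,
where $\mu(C)\ge0$ vanishes only if $C$ is smooth. Using \cite{GS}
again,
$$n\,e(z)=\chi(\widetilde M)-\chi(\widetilde M\cap\widetilde D)
=b_2(\widetilde M)+\mu(C).$$

So $e$ is non-negative on $D\cap Z_c$, and is zero outside a finite
set. By (\ref{eq:boundary}) it is zero everywhere. Each curve $C$ is
therefore smooth. Hence $\widetilde Z$ is smooth, and $s$ and the
equation of $\widetilde D$ are part of a coordinate system.

In both cases the covering group fixes $s$ and preserves each branch of
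$\widetilde D$. We can therefore choose coordinates $(x_1,x_2,s)$ in
which it acts diagonally and the branches are coordinate planes. Thus,
near each point of $D\cap Z_c$, the pair $(Z,D)$ is analytically the
product of a toric surface germ with the base. Blow up the singular
locus of $Z$ repeatedly, and then the double curves of the boundary. In
each chart this is a toric resolution times the base. The result is a
log smooth compactification of $f$ near $c$, and Theorem
\ref{th:euler} is proved.\qed

\section{Proof of Theorems \ref{th:cone} and \ref{th:acyclic}}
\label{sec:last}

\begin{proof}[Proof of Theorem \ref{th:cone}]
  Put $U=\C^3-S$. Corollary \ref{cor:sign} gives
  $\chi(S)=1-\chi(U)\ge1$.

  Now let $S$ be irreducible, so that $F$ is connected, and assume
  $\chi(S)=1$ and $\chi(F)\ne0$. By (\ref{eq:sum}),
  $\chi(F_c)=\chi(F)$ for every $c\ne0$. We first construct a
  $\C^*$-action on $U$.

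  By the last sentence of Lemma \ref{le:step}, $U\to\C^*$ has a minimal
  model $(Z,D)$ of the first kind over the whole of $\C^*$. Section
  \ref{sec:equality} applies to it near every $c\in\C^*$. So its log
  canonical model $(P,D_P)\to\C^*$ is a family of stable pairs with
  $P-D_P=U$, and blowing up $Z$ gives a log smooth compactification
  over $\C^*$.

  Wei and Wu \cite[Theorem A]{WW} prove the following. Suppose a log
  smooth family of log canonical pairs of log general type has a
  relative good minimal model over an open subset of the base, and its
  log canonical models have maximal variation. Then the base is of log
  general type. Since $\C^*$ is not, the general fibers of $(P,D_P)$
  are all isomorphic to one stable pair $(\overline F,D_F)$.

  The scheme of isomorphisms between two families of stable pairs is
  finite and unramified over the base \cite[\S6]{KP}. So $(P,D_P)$
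  becomes a product on a finite unramified cover $f=u^k$ of $\C^*$. The
  automorphism group of $(\overline F,D_F)$ is finite, so the deck
  transformations act on the factor $F$ independently of $u$. Thus
  $$U\cong(F\times\C^*)/(\Z/k),$$
  and scaling $u$ gives a $\C^*$-action on $U$. Its generator
  $\theta=u\,\partial/\partial u$ satisfies $\theta f=kf$.

  We next show that $\theta$ has no pole along $S$. Suppose
  $\theta=f^{-N}\xi$, where $N\ge1$ and $\xi$ is a polynomial vector
  field not divisible by $f$. Since $F$ is of log general type, it has
  a non-zero logarithmic $m$-canonical form $\beta$ invariant under
  $\Z/k$. Then $\beta\otimes(du/u)^m$ descends to a logarithmic
  $m$-canonical form on $U$. We write it as
  $$\eta=g\,f^{-r}\omega^m,\qquad\omega=dx\wedge dy\wedge dz,$$
  with $g$ a polynomial prime to $f$. We have $r\ge1$, since otherwise
  $\eta$ would have a pole of order at least $4m$ along the plane at
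  infinity. Contracting each factor with $\theta$ recovers the
  pull-back of $\beta$:
  \begin{equation}\label{eq:beta}
    \beta=g\,f^{-r-m(N-1)}\bigl(\iota_\xi(\omega/f)\bigr)^m .
  \end{equation}

  We compare the two sides at a general point of $S$. Since
  $\xi f=kf^{N+1}$, the field $\xi$ is tangent to $S$, and it does not
  vanish there. So $\iota_\xi(\omega/f)$ is a non-vanishing section of
  $\Omega^2(\log S)$. The right side of (\ref{eq:beta}) thus has a pole
  as a section of $\operatorname{Sym}^m\Omega^2(\log S)$. On the cover
  $u^k=f$, however, the rational map to a normal crossing
  compactification of $F$ is defined at a general point of $\{u=0\}$.
  The inverse image of the boundary lies in $\{u=0\}$, so $\beta$ pulls
  back to a regular section of
  $\operatorname{Sym}^m\Omega^2(\log\{u=0\})$. This bundle is the
  pull-back of $\operatorname{Sym}^m\Omega^2(\log S)$, and we have a
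  contradiction.

  Hence $\theta$ preserves $\C[x,y,z]$, which is therefore a graded
  subring of the coordinate ring of $U$. So the action extends to
  $\C^3$, with $f$ of weight $k$. Every $\C^*$-action on $\C^3$ is
  linear in suitable polynomial coordinates \cite{KKMR}, so $S$ is a
  cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:acyclic}]
  The hypothesis implies that $S$ is irreducible and $\chi(S)=1$. By
  Theorem \ref{th:cone} it suffices to show that $\chi(F)$ is odd.

  Let $N$ be the inverse image under $f$ of a small open disk about
  $0$, put $N^*=N-S$, and let $h$ be the monodromy of $F$ around $0$.
  We use integral homology. For $q>0$ the map $H_q(F)\to H_q(N)$ is
  surjective, and its kernel $V_q$ is a direct summand of $H_q(F)$.
  This is due to Broughton and to Neumann and Norbury; see
  \cite[Theorem 2.2]{NN}.

  By duality, $H_q(N,N^*)\cong H_c^{6-q}(S)$. This is zero except for
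  $q=2$, where it is generated by a small disk transverse to $S$. The
  boundary of this disk maps to a generator of the first homology of
  the punctured disk. So $H_q(N^*)\to H_q(N)$ is an isomorphism for
  $q\ge2$, and for $q=1$ it is injective on the image of $H_1(F)$. Now
  consider the Wang sequence
  $$H_{q+1}(F)\to H_{q+1}(N^*)\to H_q(F)\xrightarrow{1-h}H_q(F)\to
  H_q(N^*).$$
  For $q\ge1$ its first map is onto and its last map has kernel $V_q$.
  Thus $1-h$ maps the finitely generated group $H_q(F)$ isomorphically
  onto a direct summand of itself, and must be an automorphism.

  The characteristic polynomial of $h$ on $H_q(F;\Q)$ therefore has
  value $\pm1$ at $1$, so neither $1$ nor $-1$ is a root. Its roots are
  roots of unity, by the monodromy theorem, so they come in conjugate
  pairs. Hence $b_q(F)$ is even for $q\ge1$, and $\chi(F)$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
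  By Poincar\'e duality Theorem \ref{th:acyclic} applies, so we may
  assume $f$ is weighted homogeneous of weight $k>0$. Then $0\in S$.
  Since $S$ is smooth, $f$ has a linear term $ax$ with $a\ne0$, and $x$
  has weight $k$. If $x$ is the only coordinate of positive weight then
  $x$ divides $f$, so $f=ax$ and $F_1$ is a plane. Otherwise set the
  coordinates of non-positive weight equal to zero. On the remaining
  subspace $f$ is $ax$ plus a polynomial in the other coordinates. So
  $F_1$ contains an affine space of positive dimension.
\end{proof}

We close by indicating where the method stops. If a fiber contains a
polynomial curve, the minimal model program may flip that curve out of
$X$. This contributes a negative term to (\ref{eq:main}), which can
cancel a positive term coming from infinity. We do not know how to
exclude this cancellation. It is the first obstacle to using these
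arguments to decide whether a homology plane of log general type, such
as Ramanujam's surface, embeds in $\C^3$. That question, like the
Abhyankar--Sathaye conjecture for $n=3$, is left open here.

\begin{thebibliography}{99}

\bibitem{AM} Abhyankar, S. S. and Moh, T. T., Embeddings of the line in
  the plane, J. Reine Angew. Math. {\bf276} (1975), 148--166.

\bibitem{BG} Buchweitz, R.-O. and Greuel, G.-M., The Milnor number and
  deformations of complex curve singularities, Invent. Math. {\bf58}
  (1980), 241--281.

\bibitem{CKSW} Corr\^ea, M., Koll\'ar, J., Schreieder, S. and Wang, B.,
  Invisible singularities in complex algebraic geometry,
  arXiv:2608.10973.

\bibitem{tDP} tom Dieck, T. and Petrie, T., Contractible affine
  surfaces of Kodaira dimension one, Japan. J. Math. {\bf16} (1990),
  147--169.

\bibitem{FK} Franecki, J. and Kapranov, M., The Gauss map and a
  noncompact Riemann--Roch formula for constructible sheaves on
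  semiabelian varieties, Duke Math. J. {\bf104} (2000), 171--180.

\bibitem{GS} Greuel, G.-M. and Steenbrink, J., On the topology of
  smoothable singularities, Proc. Sympos. Pure Math. {\bf40,I} (1983),
  535--545.

\bibitem{HL} H\`a, H. V. and L\^e, D. T., Sur la topologie des
  polyn\^omes complexes, Acta Math. Vietnam. {\bf9} (1984), 21--32.

\bibitem{Ka} Kaliman, S., Polynomials with general $\C^2$-fibers are
  variables, Pacific J. Math. {\bf203} (2002), 161--190.

\bibitem{KKMR} Kaliman, S., Koras, M., Makar-Limanov, L. and Russell,
  P., $\C^*$-actions on $\C^3$ are linearizable, Electron. Res.
  Announc. Amer. Math. Soc. {\bf3} (1997), 63--71.

\bibitem{KMM} Keel, S., Matsuki, K. and McKernan, J., Log abundance
  theorem for threefolds, Duke Math. J. {\bf75} (1994), 99--119;
  correction, {\bf122} (2004), 625--630.

\bibitem{KMc} Keel, S. and McKernan, J., \emph{Rational curves on
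    quasi-projective surfaces}, Mem. Amer. Math. Soc. {\bf140} (1999),
  no. 669.

\bibitem{Ko} Koll\'ar, J., \emph{Singularities of the minimal model
    program}, Cambridge Univ. Press (2013).

\bibitem{FA} Koll\'ar, J. et al., \emph{Flips and abundance for
    algebraic threefolds}, Ast\'erisque {\bf211} (1992).

\bibitem{KM} Koll\'ar, J. and Mori, S., \emph{Birational geometry of
    algebraic varieties}, Cambridge Univ. Press (1998).

\bibitem{KP} Kov\'acs, S. and Patakfalvi, Zs., Projectivity of the
  moduli space of stable log-varieties and subadditivity of log-Kodaira
  dimension, J. Amer. Math. Soc. {\bf30} (2017), 959--1021.

\bibitem{La} Langer, A., Logarithmic orbifold Euler numbers of surfaces
  with applications, Proc. London Math. Soc. {\bf86} (2003), 358--396.

\bibitem{LZ} Lin, V. and Zaidenberg, M., An irreducible simply
  connected algebraic curve in $\C^2$ is equivalent to a
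  quasihomogeneous curve, Soviet Math. Dokl. {\bf28} (1983), 200--204.

\bibitem{LuZ} Lu, S. and Zhang, D.-Q., Positivity criteria for log
  canonical divisors and hyperbolicity, J. Reine Angew. Math. {\bf726}
  (2017), 173--186.

\bibitem{NN} Neumann, W. D. and Norbury, P., Unfolding polynomial maps
  at infinity, Math. Ann. {\bf318} (2000), 149--180.

\bibitem{OA1} OpenAI, Topological triviality of $\mu$-constant families
  of surface singularities, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, An explicit noncoordinate polynomial with affine
  three-space zero fibre, preprint (2026), github.com/openai/math.

\bibitem{Pa} Parusi\'nski, A., On the bifurcation set of a complex
  polynomial with isolated singularities at infinity, Compositio Math.
  {\bf97} (1995), 369--384.

\bibitem{Si} Siersma, D., Isolated line singularities, Proc. Sympos.
  Pure Math. {\bf40,II} (1983), 485--496.

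\bibitem{ST} Siersma, D. and Tib\u ar, M., Singularities at infinity
  and their vanishing cycles, Duke Math. J. {\bf80} (1995), 771--783.

\bibitem{Su} Suzuki, M., Propri\'et\'es topologiques des polyn\^omes de
  deux variables complexes et automorphismes alg\'ebriques de l'espace
  $\C^2$, J. Math. Soc. Japan {\bf26} (1974), 241--257.

\bibitem{Sv} Svaldi, R., Hyperbolicity for log canonical pairs and the
  cone theorem, Selecta Math. {\bf25} (2019), no. 67.

\bibitem{Ti} Tib\u ar, M., Asymptotic equisingularity and topology of
  complex hypersurfaces, Internat. Math. Res. Notices (1998), 979--990.

\bibitem{WW} Wei, C. and Wu, L., Hyperbolicity for log smooth families
  with maximal variation, arXiv:1811.07466.

\bibitem{Xu} Xu, G., On the complement of a generic curve in the
  projective plane, Amer. J. Math. {\bf118} (1996), 611--620.

\bibitem{Za} Zaidenberg, M., Selected problems, arXiv:math/0501457.

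\end{thebibliography}
\end{document}
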